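# A short proof that line graphs of cubic graphs are normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patakfalvi proved that the line graph of every cubic graph is normal. We give a proof of about one page. It consists of an explicit choice of a maximal stable set, one application of Tutte's 1-factor theorem (or of Hall's theorem), and edge counting.

## 1. Introduction

Graphs are finite and simple, as in [6]. Following Körner [5], a graph is *normal* if its vertices can be covered by a family of cliques and also by a family of stable sets, so that each of the cliques meets each of the stable sets. We give a new proof of the main theorem of [6], in the strong form established there ("strong edge-normality").

**Theorem (Patakfalvi).** *Every cubic graph $G=(V,E)$ has a stable set $I$ such that every edge lies in a matching that covers $V\setminus I$. Consequently, the line graph $L(G)$ is normal.*

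The second sentence follows at once from the first. For each $v\in V\setminus I$, the three edges at $v$ form a clique of $L(G)$. These cliques cover $E$ because $I$ is stable. The matchings that cover $V\setminus I$ are stable sets of $L(G)$. They cover $E$, and each of them meets each of the cliques.

**Previous work.** If $G$ has no bridge, one can take $I=\emptyset$, since every edge then lies in a perfect matching (Schönberger [7]). So the difficulty lies in the bridges. The only proof of the general case that I know of is the original one [6], which is also the one cited in later work on normal graphs [2, 4]. That fifteen-page paper uses Hall's theorem to classify three types of obstruction. It then cuts $G$ along its bridges, completes the pieces with gadgets, and proves gluing and completion lemmas. It ends with a lemma on four forbidden configurations and a five-case analysis near a bridge.

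**What is new.** The contribution is a simpler proof. We define $I$ by a single rule, with no cases, and verify it directly in $G$. There is no induction, gluing, gadget or classification of obstructions, and no result of [6] or [7] is used.

Two ideas are taken from [6], besides the formulation of the theorem: a missing matching forces a tight edge count that exposes a bridge, and this can be prevented by prescribing $I$ near bridges. The count in Step 3 is modelled on the textbook deduction of Petersen's theorem from Tutte's theorem [1, §16.4]. Turning the optional vertices into a clique, as in Step 2, is a standard device.

The proof uses one external result. Call a component *odd* if it has an odd number of vertices.

**Tutte's theorem [9].** *A graph $H$ has a perfect matching if and only if, for every $X\subseteq V(H)$, the graph $H-X$ has at most $|X|$ odd components.*

Section 3 shows that Hall's theorem serves equally well, so the simplification does not come from using a stronger tool than [6] does.

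## 2. The proof

We identify components with their vertex sets, and write $N(v)$ for the set of neighbours of $v$. For $X\subseteq V$, let $e(X)$ be the number of edges of $G$ inside $X$, and let $d(X)$ be the number leaving $X$. Then
$$d(X)=3|X|-2e(X). \tag{1}$$
In particular, $d(X)$ and $|X|$ have the same parity, and $|V|$ is even.

Consider the components of the graph obtained by deleting all bridges of $G$. Call such a component $B$ a *leaf* if $d(B)=1$. Contracting these components turns $G$ into a forest whose edges are the bridges. A forest has a vertex of degree one on each side of each edge. Hence **every set $W\subseteq V$ with $d(W)=1$ contains a leaf.**

### Step 1. Choosing $I$

In each leaf $B$, let $p$ be the vertex incident with the edge leaving $B$, and let $q,r$ be its two neighbours in $B$. Choose
$$t\in N(r)\setminus\{p,q\},\qquad\text{and then}\qquad z\in N(t)\setminus N(q).$$
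Such a $z$ exists because $|N(t)|=|N(q)|=3$, while $p$ lies in $N(q)$ but not in $N(t)$. We allow $z=q$ and $z=r$.

The set $\{q,z\}$ is stable. It lies in $B\setminus\{p\}$, so it has no neighbour outside $B$. Since the leaves are disjoint, the union of these sets over all leaves is stable. **Let $I$ be any inclusion-maximal stable set containing this union.** By maximality,
$$\text{every vertex outside } I \text{ has a neighbour in } I. \tag{2}$$

Suppose, for a contradiction, that some edge $xy$ lies in no matching that covers $V\setminus I$.

### Step 2. Applying Tutte's theorem

Form $G^+$ from $G$ by making $I$ a clique. Then $G^+-x-y$ has no perfect matching. Otherwise, discarding its new edges and adding $xy$ would give a matching of $G$ that contains $xy$ and covers $V\setminus I$.

By Tutte's theorem there is a set $S\supseteq\{x,y\}$ such that $G^+-S$ has more than $|S|-2$ odd components. Since $|V|$ is even, their number has the parity of $|S|$, so it is at least $|S|$. At most one of them meets the clique $I$, and those that do not are also components of $G-S$. Thus:

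> $(*)$ There is a set $S\supseteq\{x,y\}$ such that $G-S$ has $k=|S|-1$ distinct odd components $K_1,\dots,K_k$ disjoint from $I$.

### Step 3. Counting

By (2), $d(K_i)\ge |K_i|$. A single vertex has $d=3$, so $d(K_i)\ge3$ for every $i$. By (1), equality forces $K_i$ to be a single vertex or a triangle.

Put $W=S\cup K_1\cup\dots\cup K_k$. Its size has the parity of $|S|+k=2k+1$, so $d(W)$ is odd. Every edge leaving a $K_i$ ends in $S$, and $e(S)\geq 1$. Therefore
$$1\le d(W)=3|S|-2e(S)-\sum_{i=1}^k d(K_i)\le 3(k+1)-2-3k=1 .$$
Equality holds throughout, which gives
$$d(W)=1,\qquad e(S)=1,\qquad\text{and each } K_i \text{ is a single vertex or a triangle.}$$

### Step 4. The contradiction

Take a leaf $B\subseteq W$, with its vertices $p,q,r,t,z$ from Step 1. The $K_i$ avoid $I$, so $q,z\in S$.

*Suppose $p\in S$.* Then $pq$ is the only edge inside $S$. The edges $pr$ and $zt$ are different from $pq$, so $r,t\notin S$. As $r$ and $t$ are adjacent, they lie in the same $K_i$, which must be a triangle. This triangle contains $r$ and two of its neighbours, and it avoids $I$. The third neighbour of $r$ is $p$, which is not in $I$ because $q\in I$. This contradicts (2).

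*Suppose $p\notin S$.* No $K_i$ contains a bridge, so $B\setminus S$ is a union of some number $m$ of the $K_i$. These send $3m$ edges to $S$. One of them is the bridge at $p$. The others are exactly the edges leaving $S\cap B$. By (1),
$$3m-1=3|S\cap B|-2e(S\cap B).$$
Hence $e(S\cap B)\equiv2\pmod 3$, which contradicts $e(S)=1$.

This proves the theorem. $\blacksquare$

## 3. Remarks

Nothing in this section is needed for the proof above.

**Hall's theorem suffices.** Hall's theorem [3] says that a finite family of finite sets has distinct representatives if, for every $a$, any $a$ of the sets have at least $a$ elements in their union. Here is a derivation of $(*)$ from it, using the notion of important vertices from [6].

By (2), the components of $G-(I\cup\{x,y\})$ are paths and cycles, and the even ones have perfect matchings. Call a vertex $v$ of an odd component $K$ *important* if $K-v$ has a perfect matching. The important vertices are all vertices of an odd cycle, and the first, third, fifth, … vertices of an odd path.

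By the choice of $xy$, we cannot simultaneously match one important vertex of every odd component into $I\setminus\{x,y\}$. So there are $a$ odd components whose important vertices have, in total, a set $Y$ of at most $a-1$ neighbours in $I\setminus\{x,y\}$. Let $Z$ be the set of unimportant vertices of these $a$ components, and put $S=\{x,y\}\cup Y\cup Z$. Their important vertices form $a+|Z|\ge|S|-1$ odd components of $G-S$, all disjoint from $I$. This is $(*)$.

**Finding $I$.** A polynomial-time construction is given in [6]. Step 1 takes linear time: find the bridges [8], mark at most two vertices in each leaf, and extend greedily to a maximal stable set.

**Vertices of degree one.** The corollary in [6] for graphs with all degrees in $\{1,3\}$ follows by the same completion argument as there. We may assume that $G$ is connected and is not a single edge. Let $P$ be its set of vertices of degree one, and $Q$ the set of their neighbours. Identify each vertex of $P$ with the vertex of degree two in its own copy of $K_4$ with one edge subdivided. The resulting graph is cubic, so the theorem gives a stable set $I$ in it.

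The set $J=P\cup\big((I\cap V(G))\setminus Q\big)$ is stable in $G$. Given an edge of $G$, take the matching through it supplied by the theorem, restrict it to $G$, and extend it to a maximal matching of $G$. The restriction covers all vertices of $G$ outside $I\cup P$, and every maximal matching covers $Q$. So the resulting matching covers $V(G)\setminus J$.
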